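# Higher Secant Varieties of products with a projective space.

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

The dimensions of the higher secant varieties of a Segre-Veronese variety are known when all its factors are embedded in degree at least three (see [**ABGO**]). Much less is known when one factor is embedded linearly, that is, for Segre products
$$X=Y\times\mathbb P^k\subset\mathbb P^{(N+1)(k+1)-1},\qquad Y\subset \mathbb P^N,\quad \dim Y=n .$$
These include all Segre varieties, for which the answer is conjectured in [**AOP**]. By a theorem of Terracini, the problem for $X$ is equivalent to that of the Grassmann defectivity of $Y$.

Catalisano, Geramita and Gimigliano [**CGG1**] gave a list of defective Segre-Veronese varieties. Abo and Brambilla [**AB**] enlarged it by finding subvarieties of small span through $s$ generic points. Two questions arise: is every Grassmann defect caused by such a subvariety, and are these lists complete?

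For an arbitrary $Y$ the first question has a positive answer when $k=0$, by the theory of contact loci [**ChCi2**], and curves are never Grassmann defective [**ChCi1**]. There are also classifications of surfaces and threefolds for the smallest values of $k$ and $s$ (e.g. see [**ChCo**], [**ChCl**]). For Segre-Veronese varieties, the general bounds of [**BC**] leave open an interval of about $2\dim X$ values of $s$, which is serious when $k$ is large. We answer both questions for $k$ large with respect to $n$, and for all $s$.

In Section 1 we reduce the problem to one about an arrangement of subspaces.

In Section 2 we prove the main result (*Theorem 2.1*). For **every** irreducible variety $Y$, every $s$ and every $k\ge n^5$,
$$\dim X^s=\min_\Gamma\ \{(k+1)(\dim\langle\Gamma\rangle+1)+s\,\mathrm{codim}_Y\Gamma\}-1,$$
where $\Gamma$ runs over the equidimensional subvarieties of $Y$ through $s$ generic points. The two trivial choices, the points themselves and $Y$, give the expected dimension. Thus every defect is accounted for exactly by a subvariety.

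In Section 3 we only assume $k>2n$, together with $N+1\geq 18n(n+1)$. We show that a Grassmann defective variety has a projection, from a centre of controlled dimension, which either has smaller dimension or satisfies more than $\binom{n-1}2$ Laplace equations (*Theorem 3.1*). From this we get the dimensions of all the higher secant varieties of all the Segre-Veronese varieties in this range (*Theorem 3.5*). Apart from the unbalanced ones, the defective ones belong to the two families of [**AB**].

Section 4 treats homogeneous varieties and sufficiently positive embeddings. It also shows that the formula can fail for $k=(n-4)/3$, so a bound on $k$ growing with $n$ is necessary. In Section 5 we state the results for tensors. We do not know the best bound in Theorem 2.1, and we do not classify the defective Segre-Veronese varieties outside the range of Theorem 3.5.

The method is the following. A dimension count of Crawley-Boevey [**CB**] attaches to a defect a family of linear spaces meeting $s$ tangent spaces of $Y$. We use the symmetry among generic points to bound the dimension of this family, and to replace it by a single rigid linear space, which cuts $\Gamma$ on $Y$. In Section 3 we split $\mathbb P^k$ as in [**AOP**] and let simple points of $Y$ collide with double points. Each double point then turns into $n$ conditions which move independently, and Rado's theorem applies. (For other uses of collisions in these problems see [**GO**].)

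## 1. Preliminaries, the arrangement of tangent spaces.

We work over $\mathbb C$. Throughout, $Y\subset\mathbb P^N=\mathbb P(V)$ is an irreducible non-degenerate variety of dimension $n\ge2$. We let $A$ be a vector space of dimension $a=k+1$, and $X=Y\times\mathbb P(A)\subset\mathbb P(V\otimes A)$.

**Definition 1:** The *$s$-th higher secant variety* $X^s$ is the closure of the union of the spans of $s$ points of $X$. Its *expected dimension* is $\min\{a(N+1),\,s(a+n)\}-1$.

**Definition 2:** For $k<s\le N+1$, the *Grassmann secant variety* $Sec_{k,s-1}(Y)$ is the closure of the set of $k$-planes lying in the span of $s$ independent points of $Y$. We call $Y$ *$(k,s-1)$-defective* if its dimension is less than $\min\{sn+(k+1)(s-k-1),\,(k+1)(N-k)\}$.

The two notions are linked as follows (see [**Te**], [**BBCC**]).

**Proposition 1.0:** *(Terracini) For $k<s\le N+1$ we have $\dim X^s=\dim Sec_{k,s-1}(Y)+(k+1)^2-1$.*

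Let $y_1,\dots,y_s\in V$ represent generic points of $Y$, with affine tangent spaces $\hat T_i\subset V$, and let $\alpha_1,\dots,\alpha_s\in A$ be generic. By Terracini's Lemma,
$$\dim X^s+1=\dim\sum_{i=1}^s\,(y_i\otimes A+\hat T_i\otimes\alpha_i).\tag{1}$$

For an equidimensional closed set $\Gamma\subseteq Y$ containing the $s$ points, put
$$b(\Gamma)=a(\dim\langle\Gamma\rangle+1)+s\,\mathrm{codim}_Y\Gamma .$$

**Lemma 1.1:** *We have $\dim X^s+1\le b(\Gamma)$.*

*Proof:* Let $\langle\Gamma\rangle=\mathbb P(\Lambda)$. Then $\Lambda\cap\hat T_i$ contains the affine Zariski tangent space of $\Gamma$ at $y_i$, so its codimension in $\hat T_i$ is at most $\mathrm{codim}_Y\Gamma$. The space in (1) lies in $\Lambda\otimes A+\sum\hat T_i\otimes\alpha_i$. ∎

If $s\geq N+1$, then $X^s$ fills its ambient space. Otherwise put
$$Q=V/\langle y_1,\dots,y_s\rangle,\qquad q=\dim Q=N+1-s,$$
and let $T_i\subseteq Q$ be the image of $\hat T_i$. We will often use that a subspace $U\subseteq V$ and $j$ generic points of $Y$ span a space of dimension $\min\{N+1,\dim U+j\}$. In particular $\dim T_i=\min\{n,q\}$. Now (1) becomes
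$$\dim X^s+1=as+\mathrm{rk}\,\varphi,\qquad \varphi:\bigoplus_{i=1}^sT_i\to Q\otimes A,\quad (t_i)\mapsto\sum t_i\otimes\alpha_i .\tag{2}$$

**Remark 1.2:** If $q\le n$, then $T_i=Q$ and $\mathrm{rk}\,\varphi=q\min\{a,s\}$. So $X^s$ fails to have the expected dimension exactly when $q<n$ and $s<a$. This is the *unbalanced* case of [**CGG2**] and [**AOP**].

If $q\ge n$, then $X^s$ has the expected dimension if and only if $\varphi$ has maximal rank.

**Definition 3:** An *arrangement of rank $n$* is a vector space $Q$, of dimension $q$, with $n$-dimensional subspaces $T_1,\dots,T_s$. It is *symmetric* if for every even permutation $\pi$ there is a bijection $g:Q\to Q$, semilinear for some automorphism of $\mathbb C$, such that $g(T_i)=T_{\pi(i)}$ for all $i$.

Let $K\subset\mathbb C$ be a countable algebraically closed field of definition of $Y$, and take $(y_1,\dots,y_s)$ generic over $K$. Every permutation of these points is induced by an automorphism of $\mathbb C$ over $K$. So, when $q\geq n$, the $T_i\subseteq Q$ above form a symmetric arrangement.

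For any arrangement we define $\varphi$ as in (2), with generic $\alpha_i$, and we let $\delta=\dim\ker\varphi$. For a subspace $\Theta\subseteq Q$, a set $J$ of indices and a real number $c>0$, put
$$e_c(\Theta,J)=\sum_{i\in J}\dim(\Theta\cap T_i)-c\dim\Theta .$$
We omit $J$ when it is $\{1,\dots,s\}$, and we set $E=\max_\Theta e_a(\Theta)$. Since $\varphi$ maps $\bigoplus(\Theta\cap T_i)$ to $\Theta\otimes A$, we always have $\delta\ge E$.

For $J\subseteq J'$, Grassmann's formula gives
$$e_c(\Theta\cap\Theta',J)+e_c(\Theta+\Theta',J')\ \ge\ e_c(\Theta,J)+e_c(\Theta',J').$$
Hence $e_c(\cdot,J)$ has a smallest maximizer $\Theta_c(J)$, and $\Theta_c(J)\subseteq\Theta_c(J')$. By minimality, $\Theta_c(J)$ is spanned by its intersections with the $T_i$, $i\in J$.

The arrangement is *semistable* if $e_{sn/q}(\Theta)\le0$ for all $\Theta$. In that case $E=\max\{0,\,sn-aq\}$.

## 2. On the product of an arbitrary variety with $\mathbb P^k$.

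**Theorem 2.1:** *Let $k\ge n^5$. Then for every $s\ge1$,*
$$\dim X^s=\min_\Gamma b(\Gamma)-1,$$
*where $\Gamma$ runs over the equidimensional closed subsets of $Y$ containing $s$ given generic points.*

The main step is the equality $\delta=E$. For a fixed arrangement, Crawley-Boevey [**CB**] proved an asymptotic form of it, in which the vectors $\alpha_i$ are replaced by generic $r$-dimensional subspaces of $\mathbb C^{ra}$ and $r\to\infty$. We need $r=1$, and we use symmetry instead.

The first lemma is in the spirit of the stationarity arguments of [**Ad**] and [**BC**].

**Lemma 2.2:** *Consider a symmetric arrangement of rank $n\geq 1$ with $s\ge4$.*

*(a) Let $c\ge n$ and $1\le j\le s-n-1$. There is $j^*$, with $j\le j^*\le j+n$, such that $\Theta_c(J)$ is the same subspace for all $J$ with $|J|=j^*$. This subspace meets all the $T_i$ in the same dimension.*

*(b) Suppose the arrangement is semistable and $q<s$. Then for every $\Theta\subseteq Q$ and every $J$ with $|J|=q$,*
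$$\sum_{i\in J}\dim(\Theta\cap T_i)\ \le\ n\dim\Theta+n\max_i\dim(\Theta\cap T_i).$$

*Proof:* (a) By symmetry, $\dim(\Theta_c(J)\cap T_i)$ for $i\in J$ depends only on $|J|$. It is a non-decreasing function of $|J|$ with values in $\{0,\dots,n\}$. So it takes the same value at $j^*$ and $j^*+1$, for some $j^*$ between $j$ and $j+n$.

Let $|J|=j^*$, let $J'=J\cup\{l\}$ with $l\notin J$, and put $P_i=\Theta_c(J')\cap T_i$. By the choice of $j^*$ we have $\Theta_c(J)=\sum_{i\in J}P_i$.

Suppose $P_l\not\subseteq\Theta_c(J)$. By symmetry no $P_i$, $i\in J'$, lies in the sum of the others, so $\dim\Theta_c(J')\ge j^*+1$. Then the maximum of $e_c(\cdot,J')$ is at most $(j^*+1)(n-c)\le0$. So its smallest maximizer is $0$, a contradiction.

Therefore $\Theta_c(J)=\Theta_c(J')$, and we conclude by exchanging indices one at a time.

(b) This is trivial if $q=n$. Otherwise apply (a) with $c=n$ and $j=q-n$. Let the resulting subspace have dimension $\theta$ and meet each $T_i$ in dimension $p$. By semistability $j^*p-n\theta\le qp-n\theta\le0$. Hence $e_n(\Theta,J_0)\le0$ for every $\Theta$ whenever $|J_0|=q-n$. Now add the other $n$ indices of $J$. ∎

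For a subspace $\Theta\subseteq Q$, with $P_i=\Theta\cap T_i$, let
$$\Omega(\Theta)=\{\tau\in \mathrm{Hom}(\Theta,Q/\Theta)\ :\ \tau(P_i)\subseteq(T_i+\Theta)/\Theta\ \text{ for all } i\}.$$
The next lemma adapts the dimension count of [**CB**].

**Lemma 2.3:** *Every arrangement has a subspace $\Theta$, spanned by the $P_i=\Theta\cap T_i$, such that*
$$\delta\le e_a(\Theta)+\dim\Omega(\Theta).$$
*Moreover $\Theta\ne Q$ if $\varphi$ is not surjective, and $\dim\sum_{i\in J}P_i$ depends only on $|J|$ if the arrangement is symmetric and $s\ge4$.*

*Proof:* Let $\eta=\delta+aq-sn$ be the dimension of the cokernel of $\varphi$. The dual of this cokernel consists of the linear maps $h:A\to Q^*$ such that $h(\alpha_i)$ vanishes on $T_i$ for all $i$. Over the open subset of $A^s$ where $\varphi$ has its generic rank, the pairs $(\alpha,h)$ form a vector bundle $\mathcal I$, of dimension $sa+\eta$.

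To $(\alpha,h)$ we associate $P_i=T_i\cap h(A)^\perp$ and $\Theta=\sum P_i$. Since $\Theta\subseteq h(A)^\perp$, we have $\Theta\cap T_i=P_i$, and $\Theta\neq Q$ if $h\ne0$. On a dense open subset of $\mathcal I$ the dimensions $\gamma_i=\dim P_i$ and $\theta=\dim\Theta$ are constant, and $\Theta$ defines a morphism to a Grassmannian.

Along the image of this morphism, $\Theta\cap T_i$ is a subbundle of the constant bundle $T_i$. So the tangent space to the image at a generic point $\Theta$ lies in $\Omega(\Theta)$.

On the fibre over $\Theta$, the map $h$ lies in $\mathrm{Hom}(A,\Theta^\perp)$. Also $\alpha_i$ lies in the kernel of the induced map $A\to T_i^*$, which has rank $n-\gamma_i$. Therefore
$$sa+\eta\ \le\ \dim\Omega(\Theta)+a(q-\theta)+\sum_i(a-n+\gamma_i),$$
which is the required inequality.

Finally, each symmetry of the arrangement induces a Zariski homeomorphism of $\mathcal I$ which permutes the $P_i$. So the generic value of $\dim\sum_{i\in J}P_i$ depends only on $|J|$. ∎

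**Proposition 2.4:** *For a symmetric arrangement of rank $n$ and $a>n^5$, we have $\delta=E$.*

*Proof:* We prove $\delta\le E$ by induction on $n$. If $n\le1$, then $\Omega(\Theta)=0$ in Lemma 2.3, because each $P_i$ is $0$ or $T_i$. If $s\le a$, then $\delta=0$. So let $n\ge2$ and $s>a$. We may assume $Q=\sum T_i$. Put $c=sn/q$.

*The unstable case.* Let $\Theta=\Theta_c(\{1,\dots,s\})$, so that $e_c(\Theta)>0$. It meets all the $T_i$ in the same dimension $p$, and $0<p<n$. The arrangements induced on $\Theta$ and on $Q/\Theta$ are symmetric, of ranks $p$ and $n-p$. Let $E'$ and $E''$ be their invariants. By induction and the snake lemma, $\delta\le E'+E''$.

If $a\ge c$, the maximality of $e_c(\Theta)$ gives $E''=0$, and clearly $E'\le E$. If $a\le c$, it gives $E'=e_a(\Theta)$, and $e_a(\Theta)+E''\le E$ by taking preimages in $Q$. In both cases $\delta\le E$.

*The semistable case.* We must show that $\varphi$ has maximal rank. Suppose that its kernel and cokernel have dimensions $\delta>0$ and $\eta>0$. Take $\Theta$ as in Lemma 2.3, and put
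$$\theta=\dim\Theta,\qquad\gamma=\dim P_i,\qquad\omega=\dim\Omega(\Theta),\qquad G=n\theta-q\gamma .$$
Then $0\neq\Theta\ne Q$, so $0<\gamma<n$. By semistability $G$ is a non-negative integer. Lemma 2.3 says that $a\theta-s\gamma\le\omega-\delta$, whence
$$aG=n(a\theta-s\gamma)+\gamma(\delta-\eta)<n\omega .\tag{3}$$
In particular $\omega\ge1$.

A basis of $\Theta$ chosen in $\bigcup P_i$ shows that $\omega\le n\theta$. So $(a-n)\theta<s\gamma$, and
$$\frac qs\ \le\ \frac{n\theta}{s\gamma}\ <\ \frac n{a-n}\ \le\ \frac2{31}.\tag{4}$$

*Claim:* $G=0$.

*Proof of Claim:* As a function of $|J|$, the dimension of $\sum_{i\in J}P_i$ increases strictly until it reaches $\theta$. So any $\theta$ of the $P_i$ span $\Theta$, and a nonzero element of $\Omega(\Theta)$ vanishes on fewer than $q$ of them.

Vanishing on one $P_i$ imposes at most $\gamma(n-\gamma)$ conditions on $\Omega(\Theta)$. Let
$$j=\Big\lfloor\frac{\omega-1}{\gamma(n-\gamma)}\Big\rfloor .$$
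Then $j<q$, and there is a nonzero $\tau\in\Omega(\Theta)$ vanishing on $P_1,\dots,P_j$. Let $\rho$ be the rank of $\tau$, let $\rho_i$ be its rank on $P_i$, and let $\bar\rho$ be the mean of $\rho_1,\dots,\rho_s$. We have $\bar\rho\ge1-q/s$.

The preimage of $\mathrm{im}\,\tau$ in $Q$ has dimension $\theta+\rho$, and it meets $T_i$ in dimension at least $\gamma+\rho_i$. By semistability,
$$q(\gamma+\bar\rho)\le n(\theta+\rho).$$
The kernel of $\tau$ has dimension $\theta-\rho$, and it meets $T_i$ in dimension $\gamma-\rho_i$. By Lemma 2.2(b), for $|J|=q$,
$$q\gamma-\sum_{i\in J}\rho_i\le n(\theta-\rho)+n\gamma .$$
Adding the two inequalities, we get $q\bar\rho-\sum_{i\in J}\rho_i\le2G+n\gamma$.

Let $J$ consist of $1,\dots,j$ and of $q-j$ further indices with $\rho_i$ as small as possible. Then $\sum_{i\in J}\rho_i\le(q-j)s\bar\rho/(s-j)$. Using (4),
$$2G+n\gamma\ \ge\ \bar\rho\,\frac{j(s-q)}{s-j}\ \ge\ j\Big(1-\frac qs\Big)^2\ \ge\ \frac78\,j .$$
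Hence $\omega\le\gamma(n-\gamma)\big(1+\tfrac87(2G+n\gamma)\big)$. If $G\ge1$, then (3) gives
$$a\ <\ \frac{n\omega}G\ \le\ \frac{23}7\,n\gamma(n-\gamma)+\frac87\,n^2\gamma^2(n-\gamma)\ \le\ \frac{23}{28}n^3+\frac{32}{189}n^5\ <\ n^5 .$$
This contradiction proves the Claim.

Now view the arrangement as a representation of the quiver with $s$ arrows $T_i\to Q$. The semistable representations with $\sum\dim T_i=c\dim Q$ form an abelian category in which the Jordan-Hölder theorem holds [**Ki**]. Their arrows are injective, by semistability. By the Claim, $(\Theta;P_i)$ is a proper nonzero subobject of our arrangement. So the arrangement has at least two composition factors, and at most $q<s$.

The group of pairs $(g,\pi)$ of Definition 3 permutes the isomorphism classes of these factors. The stabilizer of a class has index less than $s$. The alternating group on $s\geq 5$ letters has no proper subgroup of index less than $s$, so the stabilizer still maps onto it.

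Hence each factor is a symmetric semistable arrangement. Its rank $n'$ and its dimension $q'$ satisfy $n'/q'=n/q$ and $n'<n$. By induction its kernel has dimension $\max\{0,sn'-aq'\}$. Adding over the factors gives $\delta\le\max\{0,sn-aq\}$, contrary to our assumption. ∎

*Proof of Theorem 2.1:* By Lemma 1.1 it is enough to find $\Gamma$ with $b(\Gamma)\le\dim X^s+1$. The existence of a linear space of given dimension, meeting $Y$ in dimension at least $p$ at each $y_i$, is a closed condition defined over $K$. So we may take the points generic over $K$.

If $X^s$ fills its ambient space, take $\Gamma=Y$. If it does not and $q\le n$, then $s<a$ by Remark 1.2. In this case take the components of $Y\cap\langle y_1,\dots,y_s\rangle$ through the points. They have codimension $q$, so $b(\Gamma)=as+sq$. If $q>n$ and $s\le a$, then $\varphi$ is injective, and we take the points themselves.

So let $q>n$ and $s>a$. By Proposition 2.4,
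$$\dim X^s+1=s(a+n)-E.\tag{5}$$

*Choice of a subspace.* Consider the subspaces $\Theta$ which meet all the $T_i$ in one and the same dimension $p$, and let $\Phi(x)$ be the maximum of $xp-\dim\Theta$ over them. By symmetry $E=a\Phi(x_0)$, where $x_0=s/a$.

The function $\Phi$ is convex and piecewise linear. Its corners are at fractions with denominator at most $n$, so they are at least $1/n^2$ apart. With $\varepsilon=1/(2n^2)$, it follows that $\Phi$ is affine on $(x_0-\varepsilon,x_0)$ or on $(x_0,x_0+\varepsilon)$.

Apply Lemma 2.2(a) with $j=s-n-1$, taking $c=a$ in the first case and $c=j/x_0$ in the second. In both cases $c\ge n^5-n$. We get a subspace $\Theta$, of dimension $\theta$ and meeting each $T_i$ in dimension $p$, which computes $\Phi(j^*/c)$.

Both $(n+1)/a$ and $n/c$ are less than $\varepsilon$. So $j^*/c$ either equals $x_0$ or lies in the open interval where $\Phi$ is affine. Thus $\Theta$ also computes $\Phi(x_0)$, that is,
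$$E=sp-a\theta .$$
Moreover $j^*<s$, so $\Theta=\Theta_c(J)$ for a set $J$ not containing $1$.

*Rigidity.* Let $\tau:\Theta\to Q/\Theta$ map $\Theta\cap T_i$ into $(T_i+\Theta)/\Theta$ for all $i\ne1$. Let $\Theta'$ be the preimage of $\mathrm{im}\,\tau$ in $Q$. Counting as in the Claim,
$$e_c(\ker\tau,J)+e_c(\Theta',J)\ge2e_c(\Theta,J).$$
So $\ker\tau$ is a maximizer of $e_c(\cdot,J)$. Since $\Theta$ is the smallest one, $\tau=0$.

*Construction of $\Gamma$.* Let $\Lambda\subseteq V$ be the preimage of $\Theta$. It is fixed by every automorphism of $\mathbb C$ which fixes $K$ and the $s$ points. So it is the value of a rational function $\Lambda(y_1,\dots,y_s)$ defined over $K$. On a dense open set, $\Lambda$ contains the $y_i$ and meets each $\hat T_i$ in dimension $p+1$.

Move $y_1$ in a direction $v\in\Lambda\cap\hat T_1$, keeping the other points fixed. The derivative of $\Lambda$ is a linear map $\Lambda\to V/\Lambda$. It kills $y_2,\dots,y_s$, and it kills $y_1$ because $v\in\Lambda$. For $i\ne1$ it maps $\Lambda\cap\hat T_i$ into $(\hat T_i+\Lambda)/\Lambda$. By rigidity it is zero.

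By generic smoothness, the fibre through $y_1$ of the map $y\mapsto\Lambda(y,y_2,\dots,y_s)$ therefore has dimension at least $p$. This fibre lies in $Y\cap\mathbb P(\Lambda)$. The same holds at each $y_i$. So $Y\cap\mathbb P(\Lambda)$ contains a closed set $\Gamma$ of pure dimension $p$ through all the points, and
$$b(\Gamma)\le a(s+\theta)+s(n-p)=s(a+n)-E .$$
We conclude by (5). ∎

By Proposition 1.0 we get:

**Corollary 2.5:** *Let $n^5\le k<s\le N+1$. With $\Gamma$ as in Theorem 2.1,*
$$\dim Sec_{k,s-1}(Y)=\min_\Gamma\ \{(k+1)(\dim\langle\Gamma\rangle-k)+s\,\mathrm{codim}_Y\Gamma\}.$$

## 3. On Laplace equations and Segre-Veronese varieties.

In this section we assume
$$k>2n,\qquad N+1\ge18n(n+1).\tag{$\dagger$}$$
Let $\hat O_y\subseteq V$ be the affine second osculating space at a generic point $y$. It is spanned by the derivatives of order at most two of a local parametrization. The number of independent Laplace equations of $Y$ is $\binom{n+2}2-\dim\hat O_y$.

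**Theorem 3.1:** *Assume $(\dagger)$ and $s\le N+1-n$, and suppose that $X^s$ does not have the expected dimension. Then there is a proper, possibly empty, linear space $\Pi\subset\mathbb P^N$ such that:*

*(a) $\Pi$ is invariant under the projective automorphisms of $Y$, and $\dim\Pi<(n+1)\big(\frac s{k+1}+6n\big)$;*

*(b) the projection of $Y$ from $\Pi$ either has dimension less than $n$, or has generic second osculating space of projective dimension at most $3n-2$.*

We need three lemmas. The first is the stationarity lemma of [**Ad**] and [**BC**], in the form we will use.

**Lemma 3.2:** *Let $U$ be a generic member of an irreducible family of $u$-dimensional subspaces of $V$. Suppose that $U\cap(\hat T_1+\dots+\hat T_j)\ne0$ for $j$ generic points. Then there is a subspace of $V$, of dimension less than $(j+u)(n+1)$, which meets the generic $U$ nontrivially. It is invariant under the projective automorphisms of $Y$ which preserve the family.*

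*Proof:* Let $S_i=U\cap(\hat T_1+\dots+\hat T_i)$. For some $i$ with $j\le i<j+u$ we have $S_i=S_{i+1}$. Exchanging the points one at a time, we see that $S_i$ depends only on $U$. The span of these spaces, for generic $U$, is invariant and lies in $\hat T_1+\dots+\hat T_i$. ∎

Put $j_0=\lfloor s/a\rfloor+3n$. For $r\in\{1,2\}$ and $f\ge n$, consider the following condition.

$C(r,f)$: *the affine tangent spaces at $j_0$ generic points are independent and, for each $r'\le r$, the osculating spaces at $r'$ of these points increase the dimension of their span by at least $r'f$.*

It implies the same statement for fewer points.

For $m\le s$, let
$$\varphi_{w,m}:T_1\oplus\dots\oplus T_m\to Q\otimes\mathbb C^w$$
be defined like $\varphi$, with generic $\alpha_i\in\mathbb C^w$. Here $Q$ is still the quotient of $V$ by all the $s$ points. The last $s-m$ points enter only as simple points, and we are free to specialize them.

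**Lemma 3.3:** *Let $q=ln+q'$ and $m=lw+m'$, with $l,q',m'\ge0$. Assume $C(r,f)$ and*
$$q'\le rf,\qquad l+m'\le j_0,\qquad m+nm'\le s .$$
*Let $g(j)$ be the maximum of $\sum_{\nu=1}^w\min\{q',j_\nu f\}$ over the non-negative integers $j_1,\dots,j_w$ with sum $j$. Then*
$$\mathrm{rk}\,\varphi_{w,m}\ \ge\ lwn+\min_{0\le j\le m'}\{g(j)+n(m'-j)\}.$$

*Proof:* The number $ws+\mathrm{rk}\,\varphi_{w,m}$ is the generic dimension of
$$W=\langle y_1,\dots,y_s\rangle\otimes\mathbb C^w+\sum_{i\le m}\hat T_i\otimes\alpha_i .$$
By semicontinuity we may specialize. For $m'<i\le m$, let $\alpha_i$ be a basis vector of $\mathbb C^w$, each basis vector being used $l$ times.

For $i\le m'$, choose a local parametrization $\psi_i:(\mathbb C^n,0)\to V$ of $Y$ with $\psi_i(0)=y_i$, and a basis $v_{i1},\dots,v_{in}$ of $\mathbb C^n$. Put $nm'$ of the last $s-m$ points at $\psi_i(\varepsilon v_{i\mu})$. Then $W$ contains
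$$\frac{\psi_i(\varepsilon v_{i\mu})-y_i}{\varepsilon}\otimes\mathbb C^w\qquad\text{and}\qquad\frac{\psi_i(\varepsilon v_{i\mu})-y_i-\varepsilon\,d\psi_i(v_{i\mu})}{\varepsilon^2}\otimes\alpha_i .$$

Let $Z$ be the span of $\hat T_1,\dots,\hat T_{m'}$ and of the other $s-m'(n+1)$ points. It has dimension $s$ and does not depend on the $v_{i\mu}$. As $\varepsilon\to0$, the limit of $W$ contains $Z\otimes\mathbb C^w$, the spaces $\hat T_i\otimes\alpha_i$ for $m'<i\le m$, and the $nm'$ vectors
$$d^2\psi_i(v_{i\mu},v_{i\mu})\otimes\alpha_i .\tag{6}$$

Now work in $V/Z$, which has dimension $q$. By $C(r,f)$ and the genericity of the simple points, any $l$ of the $\hat T_i$ with $m'<i\le m$ span a space of dimension $ln$. In the quotient by this space, any $j_\nu$ of the $\hat O_{y_i}$ with $i\le m'$ span dimension at least $\min\{q',j_\nu f\}$. (For $j_\nu>r$ we use $q'\le rf$.)

So the $\hat T_i\otimes\alpha_i$ with $m'<i\le m$ contribute $lwn$ to the rank. Modulo these, any $j$ of the spaces $\hat O_{y_i}\otimes\alpha_i$ with $i\le m'$ span dimension at least $g(j)$. This follows by specializing their generic $\alpha_i$ to basis vectors.

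The vectors (6) move independently of each other. Each one moves in an irreducible cone which, modulo $Z\otimes\mathbb C^w$, spans $\hat O_{y_i}\otimes\alpha_i$. Rado's theorem [**Ra**], in its defect form, says that generic vectors of irreducible cones $C_1,\dots,C_p$ span a space of dimension
$$\min_{S\subseteq\{1,\dots,p\}}\{\dim\langle C_i:i\in S\rangle+p-|S|\}.$$
In our case, a set $S$ involving exactly $j$ of the points has at most $nj$ elements, and its cones span dimension at least $g(j)$. The lemma follows. ∎

We will cut $A$ into direct summands, called blocks, and specialize each $\alpha_i$ into one of them. Then $\varphi$ becomes a direct sum of maps $\varphi_{w,m}$. The ranks of these can be bounded separately, since each bound is an open condition on the points.

**Lemma 3.4:** *Assume $(\dagger)$ and $C(r,f)$. Suppose that $l=\lfloor q/n\rfloor-r\ge0$ and that $q'=q-ln\le rf$. Then $\varphi$ has maximal rank.*

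*Proof:* Suppose first that $s\le a\lfloor q/n\rfloor$. Use blocks of dimension one, with at most $\lceil s/a\rceil$ points each. Any $\lceil s/a\rceil$ of the $T_i$ are independent in $Q$, so $\varphi$ is injective.

Otherwise $l<s/a$ and $q<n(s/a+1)<s/2+n$. Since $s+q=N+1$, condition $(\dagger)$ gives
$$s-q>(N+1-4n)/3>3n^2 .$$
Let $w\le n$, and let $m$ be $\lfloor wq/n\rfloor$ or $\lceil wq/n\rceil$. Then $m\le q$, and $m'=m-lw$ satisfies $0\le m'\le q'<3n$. So Lemma 3.3 applies.

We have $rn\le q'\le rf$. Hence $g(j)\ge jn$ for $j\le rw$, and $g(j)=wq'$ for $j\ge rw$. Therefore
$$\mathrm{rk}\,\varphi_{w,m}=\min\{mn,wq\}.$$
In particular $\varphi_{n,q}$ is bijective.

Write $a=xn+w$ with $0\le w<n$, and cut $A$ into $x$ blocks of dimension $n$ and one of dimension $w$. If $sn\le aq$, then $s\le xq+\lfloor wq/n\rfloor$, and we can distribute the points so that the map is injective on every block. If $sn\ge aq$, then $s\ge xq+\lceil wq/n\rceil$, and we can make it surjective on every block. ∎

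*Proof of Theorem 3.1:* If $\dim\hat O_y<3n$, take $\Pi$ empty. Otherwise let $U$ be spanned by $\hat T_y$ and by $2n-1$ generic vectors of $\hat O_y$, for generic $y$. Then $\dim U=3n$.

Suppose that $U$ meets the span of $j_0-1$ generic tangent spaces trivially. Then $C(1,2n-1)$ holds. Lemma 3.4 applies, because $n\le q'\le2n-1$, and so $X^s$ has the expected dimension. This is excluded.

Hence Lemma 3.2 gives an invariant subspace which meets the generic $U$. Its dimension is less than
$$(n+1)(s/a+6n)\le s/2+6n(n+1)<N+1 .$$
Let $\Pi$ be its projectivization. If (b) failed, the projection from $\Pi$ would be injective on $\hat T_y$ and have rank at least $3n$ on $\hat O_y$. It would then be injective on the generic $U$, a contradiction. ∎

Now we can treat Segre-Veronese varieties.

**Theorem 3.5:** *Let $Y\subset\mathbb P^N$ be a Segre-Veronese variety of dimension $n\geq 2$, with any number of factors and any degrees, and assume $(\dagger)$. Then $X^s$ has the expected dimension, except for:*

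*(i) $N+1-n<s\le\min\{k,N\}$;*

*(ii) $Y=\mathbb P^1\times\mathbb P^{n-1}$ in degree $(d,1)$, and for some $l\ge1$*
$$l(k+1)<s<(l+1)(k+1),\qquad(d-l)n<s<(d-l+1)n;$$

*(iii) $Y=\mathbb P^1\times\mathbb P^1\times\mathbb P^{n-2}$ in degree $(d,1,1)$, with $n\ge3$, and*
$$s=2d(n-1)-1,\qquad\frac{2n-3}{n-1}\,(k+1)<s<2(k+1).$$

*In these cases $X^s$ does not have the expected dimension, and its codimension is, respectively,*
$$(N+1-s)(k+1-s),\qquad\big((l+1)(k+1)-s\big)\big((d-l+1)n-s\big),\qquad2k+2-s .$$

The defectivity in (ii) and (iii) is due to [**AB**], and the first examples are in [**CGG1**]. What is new is that there are no other cases, and that these codimensions are exact.

*Proof:* By Remark 1.2 we may assume $q\ge n$. The space $V$ is an irreducible representation of the product of the general linear groups of the factors. So Theorem 3.1 settles the case $\dim\hat O_y\ge3n$.

*The remaining varieties.* We have $\dim\hat O_y=1+n+f(Y)$. Here $f(Y)$ counts the quadratic monomials in $n$ affine coordinates, omitting those whose variables both belong to the same factor of degree one. Suppose $f(Y)\le2n-2$.

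Since $\binom{n+1}2\ge2n-1$, some factor has degree one. Write $Y=\mathbb P^\ell\times Z$, where $\mathbb P^\ell$ is the largest such factor, and let $u=\dim Z$. Then $f(Y)=\ell u+f(Z)$, so
$$\ell(u-2)+f(Z)\le2u-2 .$$

Suppose all the degrees are one. If $Z$ has at most one factor, then $N+1\le(n+1)^2$. Otherwise $f(Z)\ge u-1$, which leaves $u=2$, or $(\ell,u)=(2,3)$, or $Y=(\mathbb P^1)^4$. All of these violate $(\dagger)$.

So $Z$ has a factor of degree at least two. Then $f(Z)\ge u$, so $(\ell-1)(u-2)\le0$. If $u\ge3$, then $\ell=1$ and $f(Y)\ge\binom n2+1\ge2n-1$, which is excluded. If $u=1$ we get the varieties in (ii). If $u=2$, then $f(Z)=2$, and we get the varieties in (iii), with $f(Y)=2n-2$.

*Lower bounds for the codimension.* In both families $Y=\mathbb P^1\times Y'$, where $Y'$ spans a $\mathbb P^{t-1}$, with $t=n$ or $t=2n-2$. Suppose $q=lt+c$, with $0<c<t$, and $s<(l+1)a$.

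Let $F_1$ be the space of forms of degree $(d-l,1)$ on $\mathbb P^1\times Y'$ vanishing at the $s$ points. Let $F_2$ be the same for degree $(l,1)$ on $\mathbb P^1\times\mathbb P^k$. They have dimensions $c$ and $(l+1)a-s$.

Since $s>(d-l)t$, no nonzero element of $F_1$ vanishes on a generic fibre $\{z\}\times Y'$. Restricting to these fibres, we see that multiplication is injective on $F_1\otimes F_2$. The products are singular at the $s$ points of $X$, so
$$\mathrm{codim}\,X^s\ge c\,((l+1)a-s).\tag{7}$$

*The family (ii).* Write $q=ln+c$, with $0\le c<n$. By Lemma 3.2 and irreducibility, $j_0$ generic tangent spaces are independent. So any $j\le j_0$ of the $T_i$ span dimension $\min\{q,jn\}$.

Use blocks of dimension one, with the points distributed evenly. Then $\varphi$ is injective if $s\le la$, and surjective if $s\ge(l+1)a$. In between, its cokernel has dimension at most $c((l+1)a-s)$. For $c>0$ this is an equality by (7), and it exceeds $aq-sn$ by $(n-c)(s-la)>0$. Since $c=(d-l+1)n-s$, this gives (ii).

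*The family (iii).* By $(\dagger)$ we have $d\ge5$. So two generic osculating spaces are independent, because binary forms of degree $d$ separate 2-jets at two points. Apply Lemma 3.2 to their sum, which has dimension less than $6n$. Since $(n+1)(s/a+9n)<N+1$, irreducibility gives $C(2,2n-2)$.

Lemma 3.4 now applies with $r=1$ if $q\le2n-2$. It applies with $r=2$ if $q\ge2n$, because $3n-1\le4n-4$.

There remains $q=2n-1$, that is, $s=2d(n-1)-1$. Apply Lemma 3.3 with $l=0$, $w<n$ and $w\le m\le2w$. Here $g(j)=(2n-2)j$ for $j\le w$, and $g(j)=(2n-3)w+j$ for $w\le j\le2w$. So
$$\mathrm{rk}\,\varphi_{w,m}\ge\min\{mn,\ (2n-3)w+m\}.$$

Let $\beta=(2n-3)/(n-1)$, and cut $A$ into blocks of dimension $n-1$ and at most one smaller block. We give $m$ points to a block of dimension $w$ as follows.

- If $s\le\beta a$, we can take $m\le\beta w$ in every block, and $\varphi$ is injective.
- If $s\ge2a$, we can take $m\ge2w$, and $\varphi$ is surjective.
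- If $\beta a<s<2a$, we can take $\beta w\le m\le2w$, and the cokernel has dimension at most $2a-s$.

In the last case equality holds, by (7) with $l=c=1$. Also $2a-s>aq-sn$, because $s>\beta a$. This gives (iii). ∎

By Proposition 1.0 we get:

**Corollary 3.6:** *Under $(\dagger)$, a Segre-Veronese variety $Y$ is $(k,s-1)$-defective if and only if (ii) or (iii) holds.*

Notice that in case (iii) the osculating spaces have projective dimension $3n-2$. So the number $3n-2$ in Theorem 3.1 cannot be lowered.

## 4. Other results.

The results of Section 3 apply to many other varieties.

**Proposition 4.1:** *Let $k>2n$ and $s\le N+1-n$. Then $X^s$ has the expected dimension in each of the following cases:*

*(a) $Y$ is a closed orbit in the projectivization of an irreducible representation, with $N+1\ge18n(n+1)$ and $\dim\hat O_y\ge3n$;*

*(b) $Y$ is any projective variety embedded by $|L^d|$, with $L$ ample and $d\ge d_0(Y,L)$.*

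*Proof:* Part (a) follows from Theorem 3.1. For (b), take $d$ so large that $(\dagger)$ holds. By [**AH**], for $d$ large every generic union of points of multiplicity at most three has maximal rank for $H^0(L^d)$. One triple point and $j_0-1$ double points have total length less than $N+1$, so they impose independent conditions. Since $\binom{n+1}2\ge2n-1$, condition $C(1,2n-1)$ holds, and Lemma 3.4 applies. ∎

Next we show that Theorem 2.1 needs a bound on $k$ which grows with $n$. The construction uses the $3\times3$ skew-symmetric matrices, the classical example of a space of singular matrices which maps no subspace into a smaller one.

**Proposition 4.2:** *For every $m\ge3$ there is a variety $Y$ of dimension $n=6m-2$ for which the formula of Theorem 2.1 fails, with $k=2m-2=(n-4)/3$ and $s=2m+1$.*

*Proof:* Here $a=s-2$. Let $W$ be the space of pairs $(f,g)$ of $\mathbb C^3$-valued polynomials in $z$, with $\deg f\le m$ and $\deg g\le m-1$. Put $\xi(z)=z^m(1,z,z^2)$. Writing $\times$ for the cross product, let
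$$\mathrm{ev}_z(f,g)=\big(f(z),\ g(z)+\xi(z)\times f(0)\big)\in\mathbb C^6 .$$
Its kernel $S_z$ has dimension $3a$. Consider the symmetric arrangement $(W;S_{z_1},\dots,S_{z_s})$, with algebraically independent $z_i$.

*We have $\delta\ge1$.* Let $(\lambda_i)$ and $(\mu_i)$ be a basis of the linear relations among the $\alpha_i$. It is enough to find $w_1,w_2\in W$, not both zero, with $\lambda_iw_1+\mu_iw_2\in S_{z_i}$ for all $i$.

There are scalar polynomials $f_1,f_2$ of degree at most $m$, not both zero, with $\lambda_if_1(z_i)+\mu_if_2(z_i)=0$ for all $i$. We look for $w_1=(f_1\rho,g_1)$ and $w_2=(f_2\rho,g_2)$, with $\rho\in\mathbb C^3$.

In each coordinate, $(g_1,g_2)\mapsto(\lambda_ig_1(z_i)+\mu_ig_2(z_i))_i$ is a map $\mathbb C^{s-1}\to\mathbb C^s$. If it is not injective, we get a solution with $\rho=0$. Otherwise its cokernel is a line. The equations for $g_1,g_2$ are then solvable exactly when $v\times\rho=0$, for a certain fixed $v\in\mathbb C^3$. This holds for some $\rho\ne0$.

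*We have $E=0$.* Let $\Theta$ be the smallest maximizer of $e_a$. Let $\Theta_1$ be its image under $(f,g)\mapsto f$, and $\Theta_2$ the kernel. By symmetry, the ranks $r,r_1,r_2$ of evaluation at $z_i$ on $\Theta,\Theta_1,\Theta_2$ do not depend on $i$, and $r\ge r_1+r_2$. By interpolation, the numbers
$$c_1=(m+1)r_1-\dim\Theta_1,\qquad c_2=mr_2-\dim\Theta_2$$
are non-negative. If $c_\nu=0$, Lagrange polynomials show that $\Theta_\nu$ consists of all the polynomials with values in a fixed subspace $R_\nu\subseteq\mathbb C^3$. Now
$$E=2\dim\Theta-sr=(r_1-r_2)-2c_1-2c_2-s(r-r_1-r_2).$$
Suppose $E>0$. Then $r=r_1+r_2$, $r_1>r_2$ and $c_2=0$. Moreover either $c_1=0$, or $(r_1,r_2,c_1)=(3,0,1)$.

In both cases there is $\rho\ne0$ with $\rho,z\rho\in\Theta_1$. Lift these to $(\rho,g_0)$ and $(z\rho,g_1)$ in $\Theta$. Since $r=r_1+r_2$, the polynomial
$$g_1(z)-zg_0(z)-z\,\xi(z)\times\rho$$
takes values in $R_2$ at all the $z_i$. Its degree is at most $m+3<s$, so all its coefficients lie in $R_2$. The top three coefficients show that $R_2$ contains the plane $\{v\times\rho:v\in\mathbb C^3\}$.

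So $r_2\ge2$, which forces $c_1=0$ and $r_1=3$. Then every $\rho$ can be used, and $r_2=3$. This contradicts $r_1>r_2$.

*The variety.* Let $x(z)=(1,z,\dots,z^{2s-1})$, and let $Y\subset\mathbb P(\mathbb C^{2s}\oplus W)$ be the closure of $\bigcup_z\mathbb P(\langle x(z)\rangle\oplus S_z)$. It has dimension $3a+1=n$. It is non-degenerate, since $E=0$ forces the $S_z$ to span $W$.

Its arrangement $(Q;T_i)$ contains $(W;S_{z_i})$, and the quotient consists of $s$ independent lines. So it also has $\delta\ge1$ and $E=0$. Thus $\dim X^s+1<s(a+n)$. On the other hand, if $\Theta\subseteq Q$ is the image of the span of $\Gamma$, then $b(\Gamma)\ge s(a+n)-e_a(\Theta)\ge s(a+n)$ for every $\Gamma$. ∎

## 5. Partially symmetric tensors.

Let $V=S^{d_1}\mathbb C^{n_1+1}\otimes\dots\otimes S^{d_t}\mathbb C^{n_t+1}$ and $n=n_1+\dots+n_t$, and let $Y$ be the corresponding Segre-Veronese variety. Then $X^s$ is the variety of tensors in $V\otimes\mathbb C^{k+1}$ of partially symmetric border rank at most $s$. The least $s$ for which it fills the space is the generic rank.

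Assume $(\dagger)$, and suppose that $Y$ is not one of the varieties in (ii) and (iii) of Theorem 3.5. Then that theorem says that the generic rank is
$$\Big\lceil\frac{(k+1)(N+1)}{k+n+1}\Big\rceil\quad\text{if }k\le N+1-n,\qquad\qquad\min\{k+1,N+1\}\quad\text{otherwise}.$$
When all the $d_i$ equal one, only the unbalanced case occurs in Theorem 3.5. So the conjecture of [**AOP**] holds for all the Segre varieties which satisfy $(\dagger)$.

For an arbitrary variety $Y$ of "rank one" elements, the generic rank of $X$ is the number of points of $Y$ needed to decompose $k+1$ generic vectors of $V$ simultaneously. For $k\ge n^5$, Theorem 2.1 reads
$$\mathrm{codim}\,X^s=\max_\Gamma\ \{(k+1)\,h^0(\mathbb P^N,\mathcal I_\Gamma(1))-s\,\mathrm{codim}_Y\Gamma\}.$$
Hence $s$ points are enough if and only if no $\Gamma$ through $s$ generic points lies on more than $\frac s{k+1}\,\mathrm{codim}_Y\Gamma$ independent hyperplanes.
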